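\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}[hang]{\centering\scshape}{\thesection}{1ex}{}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dK}{d_K(\mathcal{L}(W),\mathcal{N}(0,1))}

\begin{document}

\begin{center}
{\large\bfseries KOLMOGOROV BOUNDS FOR SUBGRAPH COUNTING\\[2pt]
BY A MONOTONE SIZE-BIAS COUPLING}\\[\baselineskip]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
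We give a short, self-contained proof of the Kolmogorov bound of Privault and
Serafin for normalized subgraph counts in the Erd\H{o}s-R\'enyi random graph.
Adding the edges of one copy can only increase the count. Together with the
monotonicity in Stein's equation, this reduces the problem to the variances of
two explicit sums over pairs of copies. A single estimate covers all edge
probabilities, and the constant is explicit.
\end{abstract}

\section{Introduction}

In \cite{SZ19}, Shao and Zhang obtained Kolmogorov bounds for unbounded
exchangeable pairs from the fact that, for a half-line, the derivative of the
solution of Stein's equation is a difference of two bounded monotone functions.
Zhang \cite{Zh21} extended their argument to a wider class of pairs, and
Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite{ERTZ} carried it over to the
discrete Malliavin calculus. For subgraph counts it becomes particularly short
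when it is applied to a coupling that is itself monotone.

Let $G(n,p)$ be the random graph that retains each edge of the complete graph
$K_n$ independently with probability $p$, and put $q:=1-p$. We write $v_H$ and
$e_H$ for the numbers of vertices and edges of a graph $H$. Fix a graph $G_0$
with $v$ vertices and $m\geq1$ edges; isolated vertices are allowed. Let $S$ be
the number of copies of $G_0$ in $G(n,p)$. We assume $n\geq v$ and $0<p<1$,
since otherwise $S$ is constant, and set
\[
 \mu:=\E[S],\qquad \sigma^2:=\Var(S),\qquad W:=\frac{S-\mu}{\sigma},\qquad
 \Psi:=\min_{H\subset G_0,\ e_H>0} n^{v_H}p^{e_H}.
\]
With $\Phi$ the standard normal distribution function, the quantity of interest
is the Kolmogorov distance $\dK:=\sup_{z\in\R}|\PP(W\leq z)-\Phi(z)|$.

By a theorem of Ruci\'nski \cite{Ru88}, $W$ is asymptotically normal exactly
when $q\Psi\to\infty$. Barbour, Karo\'nski and Ruci\'nski \cite{BKR89} found the
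rate $(q\Psi)^{-1/2}$ in the Wasserstein distance. In the Kolmogorov distance,
this rate was reached for fixed $p$ by Krokowski, Reichenbachs and Th\"ale
\cite{KRT17} and for triangles by R\"ollin \cite{Ro17}. The general case is due
to Privault and Serafin \cite{PS20}, who used the multiplication formula for
discrete multiple integrals. Eichelsbacher and Redno\ss{} \cite{ER21} gave a
second proof by the Stein-Tikhomirov method. It involves the smoothing lemma, a
covariance inequality for associated variables, and sums over six copies of
$G_0$. The simplest earlier proof that we know, and the closest to ours, is that
of \cite{ERTZ}. It avoids the multiplication formula, but rests on a
Malliavin-Stein bound for general Rademacher functionals, and so on the chaos
expansion and the Malliavin operators. The general results of \cite{Zh21} and of
Cai, Shao and Zhang \cite{CSZ26} are applied there to give the rate for fixed $p$.

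We prove the result in the following form. Its second part is Theorem~1.1 of
\cite{ER21}.

\begin{theo}\label{main}
For all $n\geq v$ and $p\in(0,1)$,
\begin{equation}\label{eq:main}
 \dK\leq\frac{8^m\sqrt{2m\,v^v}}{\sqrt{(1-p)\,\Psi}}.
\end{equation}
In particular, for each $p_0\in(0,1)$ there is a constant $C_{G_0,p_0}$,
depending only on $G_0$ and $p_0$, such that
\[
 \dK\leq C_{G_0,p_0}\cdot
 \begin{dcases}
  \frac1{n\sqrt{1-p}}&\text{if }p>p_0,\\
  \frac1{\sqrt\Psi}&\text{if }p\leq p_0.
 \end{dcases}
\]
\end{theo}

The idea is to compare $S$ with the count $S_j\geq S$ obtained by adding the
edges of a copy $j$. This is the size-bias coupling familiar from Poisson
approximation \cite{BHJ92}; for size biasing in normal approximation see
\cite{GR96}. Since $S_j\geq S$, the increment of the Stein solution between the
two counts is bounded by values of monotone functions at the two endpoints, and
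no Taylor remainder appears. Each endpoint contributes one sum over pairs of
copies, and only the variances of these two sums have to be estimated. We need
none of the tools listed above, no asymptotic formula for $\sigma^2$, and no
distinction between small and large $p$.

Section~\ref{sec:stein} recalls the monotonicity property.
Section~\ref{sec:coupling} introduces the coupling and bounds the Kolmogorov
distance by the two variances. These are estimated in Section~\ref{sec:proof},
which completes the proof.

\section{Stein's method}\label{sec:stein}

We need one inequality for the solution of Stein's equation. The properties
behind it are classical (see Lemmas~2.2 and~2.3 in \cite{CGS11}), and their use
in this way is the idea of \cite{SZ19}. We include a proof for completeness.

\begin{lem}\label{lem:stein}
Fix $z\in\R$ and let $h(x):=\Phi(z)-1_{\{x\leq z\}}$. There is a function
$f:\R\to\R$ such that $g(x):=xf(x)$ takes its values in $[\Phi(z)-1,\Phi(z)]$,
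as $h$ does, and for all $x\leq y$
\begin{equation}\label{eq:sandwich}
 (y-x)\big(g(x)-h(y)\big)\leq f(y)-f(x)\leq(y-x)\big(g(y)-h(x)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $R(x):=\Phi(x)/\Phi'(x)=\int_0^\infty e^{xs-s^2/2}\,\mathrm ds$. The quotient
rule gives $R'(x)=1+xR(x)$, and the integral shows that $R'$ is positive and
increasing. Define
\[
 f(x):=\begin{cases}(1-\Phi(z))R(x),&x\leq z,\\ \Phi(z)R(-x),&x\geq z,\end{cases}
 \quad\text{so that}\quad
 g(x)=\begin{cases}(1-\Phi(z))(R'(x)-1),&x\leq z,\\ \Phi(z)(1-R'(-x)),&x\geq z.\end{cases}
\]
The two branches agree at $z$. Hence $g$ is increasing and lies between
$\Phi(z)-1$ and $\Phi(z)$, and $f$ is continuous and solves Stein's equation
$f'=g-h$ on $\R\setminus\{z\}$. As $g$ and $h$ are non-decreasing, integration
over $[x,y]$ gives \eqref{eq:sandwich}.
\end{proof}

\section{The size-bias coupling}\label{sec:coupling}

Let $E$ be the edge set of $K_n$, and let $I_e$ indicate that $e\in E$ is
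present in $G(n,p)$. For $A\subset E$ put $Y_A:=\prod_{e\in A}I_e$, with
$Y_\emptyset=1$. Let $J$ be the set of copies of $G_0$ in $K_n$. The indices
$j,k,j',k'$ always run over $J$, and in set operations a copy stands for its set
of edges. Thus $S=\sum_jY_j$ and $\mu=|J|p^m$.

Adding the edges of $j$ to $G(n,p)$ changes the count to
$S_j:=\sum_kY_{k\setminus j}$. This variable is independent of $(I_e)_{e\in j}$,
it equals $S$ on the event $\{Y_j=1\}$, and
\begin{equation}\label{eq:diff}
 S_j-S=\sum_kY_{k\setminus j}(1-Y_{j\cap k})\geq0.
\end{equation}
The two sums announced in the introduction are
\[
 T_0:=\sum_{j,k}p^m\,Y_{k\setminus j}(1-Y_{j\cap k}),\qquad
 T_1:=\sum_{j,k}\big(1-p^{|j\cap k|}\big)Y_{j\cup k}.
\]

\begin{lem}\label{lem:id}
Let $W_j:=(S_j-\mu)/\sigma$. Every function $u:\R\to\R$ satisfies
\begin{align}
 p^m\sum_j\E[u(W_j)-u(W)]&=\sigma\,\E[Wu(W)],\label{eq:id}\\
 p^m\sum_j\E[(S_j-S)\,u(W)]&=\E[T_0\,u(W)],\label{eq:id0}\\
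 p^m\sum_j\E[(S_j-S)\,u(W_j)]&=\E[T_1\,u(W)].\label{eq:id1}
\end{align}
Moreover, $\E[T_0]=\E[T_1]=\sigma^2$.
\end{lem}

\begin{proof}
We have $p^m\E[u(W_j)]=\E[Y_ju(W_j)]=\E[Y_ju(W)]$. Summing over $j$ and
subtracting $\mu\E[u(W)]$ gives \eqref{eq:id}. Equation \eqref{eq:id0} is
immediate from \eqref{eq:diff}. Since $Y_{k\setminus j}u(W_j)$ is independent of
$(I_e)_{e\in j}$,
\begin{align*}
 p^m\,\E\big[Y_{k\setminus j}(1-Y_{j\cap k})u(W_j)\big]
 &=\big(1-p^{|j\cap k|}\big)\E\big[Y_jY_{k\setminus j}\,u(W_j)\big]\\
 &=\big(1-p^{|j\cap k|}\big)\E\big[Y_{j\cup k}\,u(W)\big],
\end{align*}
and summing over $j,k$ gives \eqref{eq:id1}. For the last claim, take
$u(x)=\sigma x$ in \eqref{eq:id} and $u=1$ in \eqref{eq:id0} and
\eqref{eq:id1}. The three left-hand sides are then equal.
\end{proof}

\begin{prop}\label{prop:bound}
We have
\[
 \dK\leq\frac{\sqrt{\Var(T_0)}+\sqrt{\Var(T_1)}}{2\sigma^2}.
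\]
\end{prop}

\begin{proof}
Fix $z$ and take $f,g,h$ from Lemma~\ref{lem:stein}. Apply \eqref{eq:sandwich}
with $x=W$ and $y=W_j\geq W$, multiply by $\sigma p^m$, sum over $j$ and take
expectations. By Lemma~\ref{lem:id}, the result is
\[
 \E[T_0g(W)-T_1h(W)]\leq\sigma^2\,\E[g(W)]\leq\E[T_1g(W)-T_0h(W)].
\]
Because $\E[T_0]=\E[T_1]=\sigma^2$, this can be rewritten as
\begin{align*}
 \Cov(T_0,g(W))-\Cov(T_1,h(W))&\leq\sigma^2\,\E[h(W)]\\
 &\leq\Cov(T_1,g(W))-\Cov(T_0,h(W)).
\end{align*}
Here $\E[h(W)]=\Phi(z)-\PP(W\leq z)$. Both $g(W)$ and $h(W)$ lie in an interval
of length one, so their standard deviations are at most $\frac12$. The claim
follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{rem}
Proposition~\ref{prop:bound} is a size-bias counterpart of the bounds in
\cite{SZ19,Zh21}. Up to a constant factor, it could also be deduced from
Theorem~4.1 of \cite{Zh21}, by resampling the edges of a uniformly chosen copy
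$j$ and taking $D=Y_j-Y_j'$ and $D^*=Y_j+Y_j'$ there.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

All remaining estimates are expressed through
\[
 \kappa:=\max_{\emptyset\neq A\subset E}\ \sum_{k\supset A}p^{\,m-|A|}.
\]
This is the largest expected number of copies through a non-empty edge set,
given that this set is present. The same parameter is used in polynomial
concentration inequalities \cite{KV00}. We prove two lemmas.

\begin{lem}\label{lem:var}
For $i\in\{0,1\}$ we have $\Var(T_i)\leq2m\cdot64^m\,q\mu\kappa^3$.
\end{lem}

\begin{lem}\label{lem:kappa}
We have $\sigma^2\geq q\mu\kappa$ and $\kappa\leq v^v\mu/\Psi$.
\end{lem}

The first is proved by adding one copy at a time, as in \cite{BKR89,ER21}.

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\xi_{jk}$ be the summand with index $(j,k)$ in $T_i$. It is non-negative,
depends only on the edges in $j\cup k$, and vanishes if $j\cap k=\emptyset$.
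With $U:=j\cup k\cup j'\cup k'$, we claim that
\begin{equation}\label{eq:cov}
 \Cov(\xi_{jk},\xi_{j'k'})\leq\E[\xi_{jk}\xi_{j'k'}]
 \leq(1-p^m)\,p^{|U|}\leq mq\,p^{|U|}.
\end{equation}
Only the middle inequality needs proof. For $i=1$ it follows from
$\xi_{jk}\xi_{j'k'}\leq(1-p^m)Y_U$. For $i=0$ we have
\[
 \xi_{jk}\xi_{j'k'}\leq p^{2m}(1-Y_j)\,Y_{U\setminus(j\cup j')},
\]
and it follows because the two random factors are independent and
$|j\cup j'|\leq2m$.

The covariance in \eqref{eq:cov} is zero unless $k$ meets $j$, $k'$ meets $j'$,
and one of $j',k'$ meets $j\cup k$. Call $(j,k,j',k')$ a \emph{chain} if each of
$k,j',k'$ meets the union of its predecessors. Every quadruple with non-zero
covariance is a chain, possibly after interchanging $j'$ and $k'$, which does
not change $U$. Therefore
\[
 \Var(T_i)\leq2mq\sum_{\text{chains}}
 p^m\,p^{|k\setminus j|}\,p^{|j'\setminus(j\cup k)|}\,p^{|k'\setminus(j\cup k\cup j')|}.
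\]
For any $B\subset E$, grouping the copies $k$ according to $A=k\cap B$ gives
\[
 \sum_{k:\,k\cap B\neq\emptyset}p^{|k\setminus B|}
 \leq\sum_{\emptyset\neq A\subset B}\ \sum_{k\supset A}p^{\,m-|A|}\leq2^{|B|}\kappa.
\]
We use this to sum over $k'$, $j'$ and $k$ in turn, with $|B|$ at most $3m$,
$2m$ and $m$. Since $\sum_jp^m=\mu$, the sum over chains is at most
$2^{6m}\kappa^3\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
A set attaining the maximum in the definition of $\kappa$ lies in some copy.
Vertex permutations act transitively on $J$, so every copy $j$ contains such a
set, say $A_j$. If $k\supset A_j$, then $1-p^{|j\cap k|}\geq q$ and
$|j\cup k|\leq2m-|A_j|$. Hence
\[
 \sigma^2=\E[T_1]=\sum_{j,k}\big(1-p^{|j\cap k|}\big)p^{|j\cup k|}
 \geq q\sum_jp^m\sum_{k\supset A_j}p^{\,m-|A_j|}=q\mu\kappa.
\]

Now let $H$ be the graph formed by the edges of one maximizing set and their
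endpoints. It is isomorphic to a subgraph of $G_0$, so $n^{v_H}p^{e_H}\geq\Psi$.
The vertex set of a uniformly chosen copy is a uniform $v$-subset of the $n$
vertices. It contains the vertices of $H$ with probability
$\prod_{r=0}^{v_H-1}\frac{v-r}{n-r}\leq(v/n)^{v_H}$. Thus
\[
 \kappa\leq|J|\,(v/n)^{v_H}\,p^{\,m-e_H}
 =\frac{v^{v_H}\mu}{n^{v_H}p^{e_H}}\leq\frac{v^v\mu}{\Psi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{prop:bound} and Lemmas~\ref{lem:var} and~\ref{lem:kappa} give
\begin{equation}\label{eq:final}
 \dK\leq\frac{8^m\sqrt{2m\,q\mu\kappa^3}}{\sigma^2}
 \leq8^m\sqrt{\frac{2m\,\kappa}{q\mu}}
 \leq\frac{8^m\sqrt{2m\,v^v}}{\sqrt{q\Psi}},
\end{equation}
which is \eqref{eq:main}. The second assertion follows because $q\geq1-p_0$ for
$p\leq p_0$, while $\Psi\geq n^2p_0^m$ for $p>p_0$.
\end{proof}

\begin{rem}
The graph structure was used only in Lemma~\ref{lem:kappa}. The first inequality
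in \eqref{eq:final} therefore holds for any non-empty family $J$ of $m$-element
subsets of a finite set $E$, where $S$ counts the members of $J$ contained in a
$p$-random subset of $E$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHJ92}
A.~D. Barbour, L.~Holst, and S.~Janson.
\emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BKR89}
A.~D. Barbour, M.~Karo\'nski, and A.~Ruci\'nski.
``A central limit theorem for decomposable random variables with applications to
random graphs''.
In: \emph{Journal of Combinatorial Theory, Series B} 47 (1989), pp.~125--145.

\bibitem{CSZ26}
Z.-J. Cai, Q.-M. Shao, and Z.-S. Zhang.
\emph{Refined Berry-Esseen bounds under local dependence}. 2026.
arXiv:2602.02217.

\bibitem{CGS11}
L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{ER21}
P.~Eichelsbacher and B.~Redno\ss.
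\emph{Kolmogorov bounds for decomposable random variables and subgraph counting
by the Stein-Tikhomirov method}. 2021. arXiv:2107.03775.

\bibitem{ERTZ}
P.~Eichelsbacher, B.~Redno\ss, C.~Th\"ale, and G.~Zheng.
\emph{A simplified second-order Gaussian Poincar\'e inequality in discrete
setting with applications}. 2021. arXiv:2108.05216.

\bibitem{GR96}
L.~Goldstein and Y.~Rinott.
``Multivariate normal approximations by Stein's method and size bias couplings''.
In: \emph{Journal of Applied Probability} 33 (1996), pp.~1--17.

\bibitem{KV00}
J.~H. Kim and V.~H. Vu.
``Concentration of multivariate polynomials and its applications''.
In: \emph{Combinatorica} 20 (2000), pp.~417--434.

\bibitem{KRT17}
K.~Krokowski, A.~Reichenbachs, and C.~Th\"ale.
``Discrete Malliavin-Stein method: Berry-Esseen bounds for random graphs and
percolation''.
In: \emph{The Annals of Probability} 45 (2017), pp.~1071--1109.

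\bibitem{PS20}
N.~Privault and G.~Serafin.
``Normal approximation for sums of weighted $U$-statistics -- application to
Kolmogorov bounds in random subgraph counting''.
In: \emph{Bernoulli} 26 (2020), pp.~587--615.

\bibitem{Ro17}
A.~R\"ollin.
\emph{Kolmogorov bounds for the normal approximation of the number of triangles
in the Erd\H{o}s-R\'enyi random graph}. 2017. arXiv:1704.00410.

\bibitem{Ru88}
A.~Ruci\'nski.
``When are small subgraphs of a random graph normally distributed?''
In: \emph{Probability Theory and Related Fields} 78 (1988), pp.~1--10.

\bibitem{SZ19}
Q.-M. Shao and Z.-S. Zhang.
``Berry-Esseen bounds of normal and nonnormal approximation for unbounded
exchangeable pairs''.
In: \emph{The Annals of Probability} 47 (2019), pp.~61--108.

\bibitem{Zh21}
Z.-S. Zhang.
\emph{Berry-Esseen bounds for generalized $U$ statistics}. 2021.
arXiv:2104.03479.

\end{thebibliography}
\end{document}
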